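\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{clm}{Claim}
\newtheorem*{repupper}{Theorem \ref{upper}}
\newtheorem*{replower}{Theorem \ref{lower}}
\newenvironment{subproof}{\begin{proof}[Subproof]}{\end{proof}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{The gap between tree-chromatic number and path-chromatic number is doubly logarithmic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{tree-chromatic number} of a graph is the least $k$ for which it has a tree-decomposition whose bags all induce $k$-colorable subgraphs. Allowing only path-decompositions gives the \emph{path-chromatic number}. Huynh and Kim showed that these parameters can differ, and Barrera-Cruz et al.\ showed that the second is not bounded by any function of the first. We determine how far apart they can be. For all $k\ge 2$ and $n\ge 4k$, the largest path-chromatic number of an $n$-vertex graph with tree-chromatic number $k$ is
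\[
k\log_2\log_2(n/k)+O(k),
\]
where the implied constant is absolute. For fixed $k$, the maximum is still $k\log_2\log_2 n+O(1)$ when short cycles, up to any fixed length, are forbidden.
\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph. A \emph{tree-decomposition} $(T,\mathcal B)$ of $G$ consists of a tree $T$ and a \emph{bag} $B_t\subseteq V(G)$ for each node $t$ of $T$, subject to two conditions:
\begin{itemize}
\item the nodes whose bags contain any given vertex form a non-empty subtree of $T$, and
\item the two ends of each edge of $G$ lie together in some bag.
\end{itemize}
It is a \emph{path-decomposition} when $T$ is a path. In that case we list the bags in order as $B_1,\dots,B_s$. By the Helly property of intervals, the indices of the bags containing a given clique then form a non-empty interval.

Write $\chi(X)$ for $\chi(G[X])$. The \emph{chromatic number} of a decomposition is the largest value of $\chi(B_t)$. Seymour \cite{Seymour} defined the \emph{tree-chromatic number} $\chi_T(G)$ and the \emph{path-chromatic number} $\chi_P(G)$ by minimizing this quantity over tree-decompositions and path-decompositions, respectively. Thus $\chi_T(G)\le\chi_P(G)\le\chi(G)$.

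Our examples are built in the following way. A \emph{labeled subtree} of a tree $T$ is a function $u$ whose domain $D(u)$ is the node set of a non-empty subtree of $T$. Its values are called \emph{labels}. The \emph{clash graph} of a set of labeled subtrees has this set as its vertex set, with $u$ adjacent to $v$ exactly when
\begin{itemize}
\item $D(u)\cap D(v)\neq\emptyset$, and
\item $u(t)\ne v(t)$ for every $t\in D(u)\cap D(v)$.
\end{itemize}

\begin{LEM}\label{clash}
If at most $k$ different labels are used, then the clash graph has tree-chromatic number at most $k$.
\end{LEM}

The short proof is at the end of this section.

Seymour \cite{Seymour} observed that the shift graphs of Erd\H{o}s and Hajnal \cite{EH} have path-chromatic number $2$ and unbounded chromatic number, and he asked whether $\chi_T$ and $\chi_P$ always agree. Huynh and Kim \cite{HK} showed that they do not, by constructing highly connected graphs with $\chi_T=2$ and $\chi_P=3$. The strongest separation known to us is due to Barrera-Cruz, Felsner, M\'esz\'aros, Micek, Smith, Taylor and Trotter \cite{BFMMSTT}, who found graphs with $\chi_T=2$ and $\chi_P$ arbitrarily large. Their proof repeatedly applies a Ramsey theorem of Milliken \cite{Milliken}, and their theorem is stated without an estimate on the size of the graphs. In the other direction, the usual halving argument gives $\chi_P(G)\le\chi(G)=O(\chi_T(G)\log n)$ for $n$-vertex graphs, and we know of no better earlier bound on $\chi_P$ in these terms. See \cite{HRWY} for a survey.

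Our two main theorems close this gap. All logarithms are to base $2$, and $[d]=\{1,\dots,d\}$.

\begin{THM}\label{upper}
Let $k\ge2$ and $n\ge 4k$ be integers. Every $n$-vertex graph $G$ with $\chi_T(G)\le k$ satisfies
\[
\chi_P(G)\le k\bigl(\log\log(n/k)+3\bigr).
\]
\end{THM}

\begin{THM}\label{lower}
There is an absolute constant $c>0$ such that, for all integers $k\ge 2$ and $n\ge4k$, some $n$-vertex graph $G$ satisfies $\chi_T(G)=k$ and
\[
\chi_P(G)\ge k\bigl(\log\log(n/k)-c\bigr).
\]
\end{THM}

The two bounds have the same leading coefficient and differ by an additive $O(k)$, however $k$ compares with $n$. The excluded cases are trivial: graphs with $\chi_T=1$ have no edges, and if $n<4k$ and $\chi_T=k$, then $k\le\chi_P<4k$. We have not tried to optimize $c$.

It follows that the smallest graphs separating the two parameters have doubly exponential size.

\begin{COR}\label{order}
For integers $k\ge2$ and $r\ge4k$, let $n(k,r)$ be the least number of vertices of a graph with $\chi_T\le k$ and $\chi_P\ge r$. Then
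\[
r/k-3\le\log\log\bigl(n(k,r)/k\bigr)\le r/k+c+1.
\]
\end{COR}

The gap also does not depend on short cycles.

\begin{COR}\label{girth}
Fix integers $k\ge2$ and $g\ge3$. Among $n$-vertex graphs with girth greater than $g$ and tree-chromatic number at most $k$, the largest path-chromatic number is $k\log\log n+O(1)$ as $n\to\infty$.
\end{COR}

Huynh, Reed, Wood and Yepremyan \cite{HRWY} asked whether the chromatic number of a $K_{s,s}$-free graph is bounded by a function of $s$ and its tree-chromatic number. By Corollary~\ref{girth}, even the path-chromatic number is not so bounded, already for $s=2$.

The corollaries are derived in Section~\ref{sec:cor}, and the theorems are proved in Section~\ref{sec:proofs}. Most of the work goes into showing that a graph with a path-decomposition into $d$ bags, each $k$-colorable, can have chromatic number $k\log d-O(k)$. We then force such a graph into a bag of every path-decomposition of a clash graph on $k2^{O(d)}$ vertices. The use of subtrees as vertices comes from Seymour \cite{Seymour}, and the $\mathsf Y$-shaped subtrees in our last step are labeled relatives of those in \cite{BFMMSTT}. No Ramsey theory is needed.

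\begin{proof}[Proof of Lemma~\ref{clash}]
Let $B_t=\{u\mid t\in D(u)\}$. These bags form a tree-decomposition, since the domains are subtrees and adjacent vertices have intersecting domains. The map $u\mapsto u(t)$ is a proper coloring of $B_t$ with at most $k$ colors.
\end{proof}

\section{Deriving the Corollaries}\label{sec:cor}

In this section we take Theorems~\ref{upper} and~\ref{lower} for granted.

\begin{proof}[Proof of Corollary~\ref{order}]
A graph with $\chi_P\ge r$ has at least $r\ge4k$ vertices, so Theorem~\ref{upper} gives the first inequality. For the second, apply Theorem~\ref{lower} with $n=\lceil k2^{2^{r/k+c}}\rceil$, which is at most $k2^{2^{r/k+c+1}}$.
\end{proof}

To remove short cycles we use a sparse random blow-up, following Erd\H{o}s \cite{Erdos} and Ne\v{s}et\v{r}il and R\"odl \cite{NR}. That blowing up cannot increase $\chi_T$ is also observed in \cite{KKLRU}. The point of the next lemma is that $\chi_P$ drops by at most one.

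\begin{LEM}\label{sparse}
Let $g\ge3$, and let $G$ be a graph with $n\ge2$ vertices. There is a graph $G'$ with girth greater than $g$ and at most $(72n^3)^{g+1}$ vertices such that $\chi_T(G')\le\chi_T(G)$ and $\chi_P(G')\ge\chi_P(G)-1$.
\end{LEM}

\begin{proof}
Put $M=(72n^3)^g$, $N=6nM$ and $\rho=12n/M$. Take disjoint sets $V_v$ of size $N$ for $v\in V(G)$. For each $uv\in E(G)$, join each vertex of $V_u$ to each vertex of $V_v$ independently with probability $\rho$.

The probability that, for some $uv\in E(G)$, there are $M$-subsets of $V_u$ and $V_v$ with no edge between them is at most $n^24^Ne^{-\rho M^2}=n^2(4/e^2)^N<1/2$. The expected number of cycles of length at most $g$ is at most $\sum_{j=3}^g(nN\rho)^j/(2j)\le M/3$. Hence there is an outcome with no such pair of subsets and at most $M$ such cycles. Choose a vertex on each of these cycles, delete all edges at the chosen vertices, and call the result $G'$. It has girth greater than $g$ and $nN\le(72n^3)^{g+1}$ vertices. Moreover,
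\begin{itemize}
\item[($*$)] if $uv\in E(G)$, then any $2M$ vertices of $V_u$ and any $2M$ vertices of $V_v$ have an edge of $G'$ between them.
\end{itemize}
Replacing each $v$ by $V_v$ in the bags of a tree-decomposition of $G$ shows that $\chi_T(G')\le\chi_T(G)$.

Let $B_1,\dots,B_s$ be a path-decomposition of $G'$ with chromatic number $r=\chi_P(G')$. Note that $r\le\chi(G')\le n$. For $v\in V(G)$, define
\begin{itemize}
\item $\alpha_v$ to be the least $t$ such that at least $2M$ vertices of $V_v$ occur in no bag after $B_t$, and
\item $\beta_v$ to be the greatest $t$ such that at least $2M$ vertices of $V_v$ occur in no bag before $B_t$.
\end{itemize}
By ($*$), we have $\beta_u\le\alpha_v$ and $\beta_v\le\alpha_u$ whenever $uv\in E(G)$. So $Z=\{v\mid\alpha_v<\beta_v\}$ is stable, and the sets $B'_t=\{v\mid\beta_v\le t\le\alpha_v\}$ form a path-decomposition of $G-Z$.

Fix $t$ and a proper $r$-coloring of $B_t$. If $v\in B'_t$, then $B_t$ contains at least $N-4M\ge2nM$ vertices of $V_v$, so at least $2M$ of them have the same color. Give this color to $v$. By ($*$), we obtain a proper $r$-coloring of $B'_t$. Adding $Z$ to every $B'_t$ now shows that $\chi_P(G)\le r+1$.
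\end{proof}

\begin{proof}[Proof of Corollary~\ref{girth}]
The upper bound follows from Theorem~\ref{upper}. For the lower bound, let $n_0$ be the largest integer with $(72n_0^3)^{g+1}\le n$. If $n$ is large, then $n_0/k\ge n^{1/(4g+4)}\ge4$. Apply Lemma~\ref{sparse} to the $n_0$-vertex graph given by Theorem~\ref{lower}, and add isolated vertices until there are $n$ vertices. The resulting graph has girth greater than $g$, tree-chromatic number at most $k$, and path-chromatic number at least $k(\log\log n-\log(4g+4)-c)-1$.
\end{proof}

\section{Proofs of Theorems \ref{upper} and \ref{lower}}\label{sec:proofs}

The upper bound comes from halving twice. Recall that if the nodes of a tree $T$ have non-negative weights, then $T$ has a \emph{centroid}: a node $t$ such that each component of $T-t$ has at most half of the total weight. Recall also that in a tree-decomposition, the bags containing a vertex outside $B_t$ all belong to one component of $T-t$, and that this component is the same for adjacent vertices outside $B_t$.

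In the next two lemmas, $(T,\mathcal B)$ is a tree-decomposition of $G$ with chromatic number at most $k$. The first is the standard argument that bounds pathwidth in terms of treewidth (see \cite{KS}).

\begin{LEM}\label{halving}
Let $h\ge0$ be an integer, and let $X\subseteq V(G)$ with $|X|\le2^hk$. Then $G[X]$ has a path-decomposition in which each bag is covered by at most $h$ bags of $\mathcal B$ and at most $k$ further vertices.
\end{LEM}

\begin{proof}
We use induction on $h$. If $h=0$, take the single bag $X$. Otherwise, let each vertex of $X$ contribute weight one to some node whose bag contains it, and let $t$ be a centroid. If $X\subseteq B_t$, again take the single bag $X$. If not, the components of $T-t$ divide $X\setminus B_t$ into sets of size at most $2^{h-1}k$ with no edges between them. Concatenate the path-decompositions of these sets given by induction, and add $X\cap B_t$ to every bag.
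\end{proof}

\begin{LEM}\label{fewbags}
Let $j\ge0$ be an integer, and let $Z\subseteq V(T)$ with $|Z|<2^j$. Then $\chi(\bigcup_{z\in Z}B_z)\le kj$.
\end{LEM}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. Give weight one to each node of $Z$, and let $t$ be a centroid. For each component $T'$ of $T-t$, the set $\bigcup_{z\in Z\cap V(T')}B_z\setminus B_t$ is $k(j-1)$-colorable by induction. These sets are disjoint and have no edges between them, so they can use the same colors. Use $k$ new colors on $B_t$.
\end{proof}

\begin{repupper}
Let $k\ge2$ and $n\ge 4k$ be integers. Every $n$-vertex graph $G$ with $\chi_T(G)\le k$ satisfies $\chi_P(G)\le k(\log\log(n/k)+3)$.
\end{repupper}

\begin{proof}
Put $x=\log(n/k)\ge2$, $h=\lceil x\rceil$ and $j=\lceil\log(h+1)\rceil$. Since $h+1\le2x$, we have $j\le\log x+2$. Apply Lemma~\ref{halving} with $X=V(G)$. As $h<2^j$, Lemma~\ref{fewbags} shows that each bag of the resulting path-decomposition has chromatic number at most $kj+k$.
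\end{proof}

We turn to the lower bound. Its first step is to show that Lemma~\ref{fewbags} is tight up to an additive $O(k)$. Regard $[d]$ as a path, so that its subtrees are the non-empty intervals. Let $U(p,d)$ be the clash graph of all functions $I\to\Z_p$, where $I$ ranges over the non-empty intervals of $[d]$.

We need two tools. The first concerns colorings of shift graphs, and is a variant of Hansel's lemma \cite{Hansel} on covering a complete graph by bipartite graphs.

\begin{LEM}\label{shift}
Let $r\ge1$, and let $\psi$ color the pairs $(i,j)$ of integers with $0\le i<j\le r$ so that $\psi(i,j)\ne\psi(j,\ell)$ whenever $i<j<\ell$. For $t\in[r]$, let $s_t$ be the number of colors on pairs $(i,j)$ with $i<t\le j$. Then
\[
\sum_{t=1}^r s_t\ge\log\bigl((r+1)!\bigr).
\]
\end{LEM}

\begin{proof}
Say that a color \emph{covers} $t$ if it appears on a pair $(i,j)$ with $i<t\le j$. Split each color into several, one for each maximal interval that it covers. This preserves the hypothesis and the numbers $s_t$. So we may assume that each color $\gamma$ covers an interval, say with $n_\gamma$ elements. Then $\sum_\gamma n_\gamma=\sum_ts_t$.

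Let $L_\gamma$ and $R_\gamma$ be the sets of first and second entries of the pairs of color $\gamma$. They are disjoint by hypothesis, and $|L_\gamma|+|R_\gamma|\le n_\gamma+1$. Given an ordering of $\{0,\dots,r\}$, read the elements of $L_\gamma\cup R_\gamma$ in that order, writing $\mathsf L$ for each element of $L_\gamma$ and $\mathsf R$ for each element of $R_\gamma$. The number of possible words for $\gamma$ is
\[
\binom{|L_\gamma|+|R_\gamma|}{|L_\gamma|}\le2^{|L_\gamma|+|R_\gamma|-1}\le2^{n_\gamma}.
\]

These words together determine the ordering. Indeed, its first element $x$ has the property that, for every $\gamma$ with $x\in L_\gamma\cup R_\gamma$, the word for $\gamma$ begins with the letter of $x$. Two elements $i<j$ cannot both have this property, because the word for $\psi(i,j)$ would begin with both $\mathsf L$ and $\mathsf R$. Having identified $x$, delete it and its letters, and repeat. Therefore $(r+1)!\le\prod_\gamma2^{n_\gamma}$.
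\end{proof}

The second tool converts a coloring of $U(p,d)$ into a coloring of a smaller graph of the same kind.

\begin{LEM}\label{contract}
Let $\phi$ be a proper coloring of $U(p,d)$, let $w:[d]\to\Z_p$, and let $J_1,\dots,J_r$ be pairwise disjoint non-empty intervals of $[d]$, where $r\ge1$. Let $\Gamma_\ell$ be the set of colors of those vertices $v$ for which $J_\ell\subseteq D(v)$ and $v-w$ is constant on $J_\ell$. Then $\chi(U(p,r))\le\max_\ell|\Gamma_\ell|$.
\end{LEM}

\begin{proof}
Number the intervals from left to right. For $t\ge\min J_1$, let $\lambda(t)$ be the largest $\ell$ with $\min J_\ell\le t$. For a vertex $u$ of $U(p,r)$ with domain $[i,j]$, define a vertex $u^*$ of $U(p,d)$ by
\[
D(u^*)=[\min J_i,\max J_j],\qquad u^*(t)=w(t)+u(\lambda(t)).
\]
The map $u\mapsto u^*$ preserves adjacency. So $\phi^*(u)=\phi(u^*)$ is a proper coloring of $U(p,r)$, and $\phi^*(u)\in\Gamma_\ell$ whenever $\ell\in D(u)$.

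For each color, divide the union of the domains of the vertices with that $\phi^*$-color into maximal intervals, called \emph{runs}. Runs of different colors are regarded as distinct. Each $\ell\in[r]$ lies in at most $s=\max_\ell|\Gamma_\ell|$ runs. Working greedily from left to right, we can assign $s$ new colors to the runs so that intersecting runs get different new colors. Give each vertex $u$ the new color of the run of $\phi^*(u)$ that contains $D(u)$. Adjacent vertices belong to distinct intersecting runs, so this is a proper $s$-coloring.
\end{proof}

The idea of the next proof is as follows. The $p$ translates of a function $w:[d]\to\Z_p$ give $p$ families of labeled intervals, and overlapping members of different families are adjacent. If consecutive intervals in the same family always had different colors, then Lemma~\ref{shift} would charge about $\log d$ colors to each family. Consecutive intervals are not adjacent, so this can fail. We show that in a minimal counterexample, and for random $w$, it rarely fails for long intervals.

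\begin{LEM}\label{core}
There is a constant $c_0>0$ such that $\chi(U(p,d))\ge p(\log d-c_0)$ for $p\in\{2,3\}$ and all $d\ge1$.
\end{LEM}

\begin{proof}
Put
\[
\sigma=\sum_{R=1}^{\infty}R^{3/2}2^{-R/6},\qquad m=\lceil(12\sigma)^2\rceil,\qquad c_0=\log(2em).
\]
Fix $p$, and suppose that $d$ is the least positive integer for which $C:=\chi(U(p,d))$ is less than $p(\log d-c_0)$. Then $d>2em$, and $d2^{-R/p}>1$ for every $R\in[C]$. Fix a proper $C$-coloring $\phi$ of $U(p,d)$. An interval is \emph{long} if it has at least $m$ elements, and a vertex is long if its domain is.

For each color $\gamma$, choose vertices $v_1,\dots,v_\nu$ greedily, where $\nu=\nu(\gamma)\ge0$. Start with $b_0=0$. As long as some long vertex of color $\gamma$ has its domain entirely to the right of $b_{i-1}$, let $v_i$ be such a vertex with $b_i:=\max D(v_i)$ as small as possible. By this choice,
\begin{itemize}
\item[($\dagger$)] the domain of every long vertex of color $\gamma$ contains one of $b_1,\dots,b_\nu$.
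\end{itemize}
Call the $\lfloor\nu/2\rfloor$ pairs $(v_1,v_2),(v_3,v_4),\dots$ the \emph{links} of color $\gamma$. The \emph{span} of a link is the smallest interval containing its two domains. Each span has at least $2m$ elements, and links of the same color have disjoint spans. Let $\mathcal L$ be the set of links of all colors. A \emph{batch} is a set of links with distinct colors and pairwise disjoint spans.

\begin{clm}\label{blocking}
Let $R\in[C]$. If $J_1,\dots,J_r$ are pairwise disjoint intervals of $[d]$, each containing the spans of a batch of size $R$, then $r<d2^{-R/p}$.
\end{clm}

\begin{subproof}
We may assume that $r\ge1$. Note that $r<d$. The vertices in the links of these $r$ batches have pairwise disjoint domains. So we can choose $w:[d]\to\Z_p$ such that, for each of these links $(v,v')$, we have $w=v$ on $D(v)$ and $w=v'+1$ on $D(v')$.

Let $u$ be a vertex with $J_\ell\subseteq D(u)$ and $u=w+a$ on $J_\ell$, where $a\in\Z_p$. Let $(v,v')$ be a link of the batch in $J_\ell$. If $a\ne0$, then $u$ is adjacent to $v$, and if $a=0$, then $u$ is adjacent to $v'$. Hence $u$ has none of the $R$ colors of this batch. By Lemma~\ref{contract} and the minimality of $d$,
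\[
p(\log r-c_0)\le\chi(U(p,r))\le C-R<p(\log d-c_0)-R.\qedhere
\]
\end{subproof}

\begin{clm}\label{fewlinks}
$|\mathcal L|\le\sigma d/\sqrt m$.
\end{clm}

\begin{subproof}
For each $R\in[C]$, select a sequence of links as follows. Start with $x_0=0$ and an empty current batch. At step $i$, consider the links whose spans lie entirely to the right of $x_{i-1}$ and whose colors do not occur in the current batch. If there are none, stop. Otherwise choose one whose span has the smallest right end $x_i$, and add it to the current batch. If the batch now has size $R$, set it aside and start a new empty batch. Let $X_R=\{x_1,x_2,\dots\}$, and put $X_{C+1}=\emptyset$.

The selected spans are disjoint, so $|X_R|\le d/(2m)$ for $R\in[C]$. By Claim~\ref{blocking}, fewer than $d2^{-R/p}$ batches are set aside, so $|X_R|\le R(d2^{-R/p}+1)\le2Rd2^{-R/p}$. Taking the geometric mean of these two bounds and using $p\le3$, we get
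\[
|X_R|\le d\sqrt{R/m}\;2^{-R/6}.
\]

For every $R\in[C+1]$, the links whose spans lie in any one maximal interval of $[d]\setminus X_R$ have at most $R-1$ colors. For $R=C+1$ this is trivial. For $R\le C$, if the interval starts at $x_i+1$, then the greedy choice at step $i+1$ shows that all these colors were in the current batch at the start of that step.

In particular, every span meets $X_1$. No span meets $X_{C+1}$, so for each link there is an $R\in[C]$ such that its span meets $X_R$ and avoids $X_{R+1}$. Fix $R$ and $x\in X_R$. The spans that contain $x$ and avoid $X_{R+1}$ lie in a single maximal interval of $[d]\setminus X_{R+1}$, so their links have at most $R$ colors. At most one link of each color has $x$ in its span. It follows that
\[
|\mathcal L|\le\sum_{R=1}^CR|X_R|\le\sigma d/\sqrt m.\qedhere
\]
\end{subproof}

Let $w:[d]\to\Z_p$. Call $y\in\{0,\dots,d\}$ a \emph{$\gamma$-wall} of $w$ if there are long intervals $I,I'\subseteq[d]$ with $\max I=y$, $\min I'=y+1$ and $\phi(w|_I)=\phi(w|_{I'})=\gamma$. A \emph{wall} is a $\gamma$-wall for some $\gamma$.

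\begin{clm}\label{fewwalls}
If $w$ is chosen uniformly at random, then its expected number of walls is at most $2|\mathcal L|$.
\end{clm}

\begin{subproof}
Fix a color $\gamma$, with its numbers $b_1,\dots,b_\nu$. Let $y$ be a $\gamma$-wall of some $w$, with intervals $I$ and $I'$. By ($\dagger$), we have $b_i\le y<b_{i+1}$ for some $1\le i<\nu$, and moreover $b_i\in I$ and $b_{i+1}\in I'$.

Fix $i$, and consider all pairs $(w,y)$ such that $y$ is a $\gamma$-wall of $w$ and $b_i\le y<b_{i+1}$. Send $(w,y)$ to the function obtained from $w$ by adding $1$ at every position greater than $y$. We show that this map is injective.

Suppose that distinct pairs $(w,y)$ and $(w',y')$ have the same image. Then $y\ne y'$, say $y<y'$, and $w'(t)=w(t)+1$ for $y<t\le y'$. There is an interval $I'$ that starts at $y+1$, contains $b_{i+1}$, and has $\phi(w|_{I'})=\gamma$. There is also an interval $I$ that ends at $y'$, contains $b_i$, and has $\phi(w'|_I)=\gamma$. Since $b_i\le y<y'<b_{i+1}$, we have $I\cap I'=[y+1,y']$. So $w|_{I'}$ and $w'|_I$ are adjacent vertices of the same color, a contradiction.

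Thus there are at most $p^d$ such pairs. In other words, the expected number of $\gamma$-walls $y$ with $b_i\le y<b_{i+1}$ is at most $1$. The expected number of all $\gamma$-walls is therefore at most $\max\{\nu-1,0\}\le2\lfloor\nu/2\rfloor$. Now sum over $\gamma$.
\end{subproof}

If $w$ is uniformly distributed, then so is $w+a$ for each $a\in\Z_p$. By Claims~\ref{fewlinks} and~\ref{fewwalls}, we can fix $w$ so that its $p$ translates have at most $2p\sigma d/\sqrt m\le d/2$ walls in total. More than $d/2$ elements of $\{0,\dots,d\}$ are not walls of any translate. Take every $m$th of them, starting with the first, to obtain $y_0<\dots<y_r$ with consecutive differences at least $m$ and with $r+1\ge d/(2m)>e$.

For $a\in\Z_p$ and $0\le i<j\le r$, let $\psi_a(i,j)$ be the color of the restriction of $w+a$ to the long interval $[y_i+1,y_j]$. Since no $y_j$ is a wall of $w+a$, the coloring $\psi_a$ satisfies the hypothesis of Lemma~\ref{shift}. Let $s_{t,a}$ be the number of colors $\psi_a(i,j)$ with $i<t\le j$. For fixed $t$ and different values of $a$, the vertices involved are adjacent, because their domains all contain $y_t$. Hence $\sum_as_{t,a}\le C$. Summing over $t\in[r]$ and applying Lemma~\ref{shift} gives
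\[
rC\ge p\log\bigl((r+1)!\bigr)\ge p(r+1)\log\frac{r+1}{e}\ge pr\log\frac{d}{2em}.
\]
So $C\ge p(\log d-c_0)$, contrary to the choice of $d$.
\end{proof}

To handle every $k$ with the same constant, we combine several of these graphs. For $k\ge2$, partition $[k]$ into $q=\lfloor k/2\rfloor$ \emph{palettes}, each of size $2$ or $3$. Let $H(k,d)$ be the clash graph of all functions $I\to[k]$ that take their values in a single palette, where $I$ ranges over the non-empty intervals of $[d]$. A palette of size $p$ induces a copy of $U(p,d)$. Vertices from different palettes are adjacent whenever their domains intersect.

\begin{LEM}\label{palettes}
Let $c_1=c_0+\log e$. Then $\chi(H(k,d))\ge k(\log d-c_1)$ for all $k\ge2$ and $d\ge1$.
\end{LEM}

\begin{proof}
Take a proper $C$-coloring of $H(k,d)$. For a palette $P$ and $t\in[d]$, let $s_{t,P}$ be the number of colors on vertices from $P$ whose domains contain $t$. Then $\sum_Ps_{t,P}\le C$ for each $t$.

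Fix $P$ and $r\in[d]$. Apply Lemma~\ref{contract} to the copy of $U(|P|,d)$, taking $J_1,\dots,J_r$ to be singletons at $r$ positions where $s_{t,P}$ is smallest. Together with Lemma~\ref{core}, this shows that the $r$th smallest of $s_{1,P},\dots,s_{d,P}$ is at least $|P|(\log r-c_0)$. Summing over $r$ and $P$, we obtain
\[
dC\ge k\bigl(\log(d!)-c_0d\bigr)\ge kd(\log d-c_1).\qedhere
\]
\end{proof}

It remains to force $H(k,d)$ into a single bag. The median argument below resembles the usual proof that complete ternary trees have large pathwidth.

\begin{LEM}\label{forcing}
For all $k\ge2$ and $d\ge1$, there is a graph $G$ with at most $k2^{18d}$ vertices such that $\chi_T(G)=k$ and $\chi_P(G)\ge\chi(H(k,d))$.
\end{LEM}

\begin{proof}
Write $H=H(k,d)$. Each palette has at most $3^d$ vertices with any given domain. So $V(H)$ can be partitioned into at most $d^23^d$ \emph{groups}, each consisting of vertices with the same domain and from different palettes. Each group is a clique of size at most $q$.

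Let $T_0$ be the complete $5$-ary rooted tree with levels $1,\dots,d+1$, where the root is at level $1$. Form $T$ by hanging a copy of the path $[d]$ below each of the $5^d$ leaves $\ell$ of $T_0$, with the node $1$ of the copy adjacent to $\ell$. Place a copy $H_\ell$ of $H$ on this path, so that its vertices are labeled subtrees of $T$. A \emph{socket} is a copy of a group in some $H_\ell$.

For a socket $Q$, let $z_Q$ be the node of its common domain that is closest to the root. Partition $[k]$ into two sets $A_1,A_2$ of size at most $\lceil k/2\rceil$. The members of $Q$ leave at least $k-q=\lceil k/2\rceil$ labels unused at $z_Q$. So we can fix a map $\pi_Q:[k]\to[k]$ that is injective on each of $A_1$ and $A_2$ and takes only unused labels as values.

Let $v\in V(H)$ have domain $[i,j]$, let $x$ be a node at level $j$, and let $Q,Q'$ be sockets lying below different children of $x$. The \emph{spider} $S(v,x,Q,Q')$ is the labeled subtree made up of three paths:
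\begin{itemize}
\item a \emph{stem} from the ancestor of $x$ at level $i$ down to $x$, whose node at level $t$ has label $v(t)$;
\item a \emph{leg} from $x$ to $z_Q$, with label $\pi_Q(v(j))$ at $z_Q$ and label $v(j)$ elsewhere;
\item a leg from $x$ to $z_{Q'}$, with label $\pi_{Q'}(v(j))$ at $z_{Q'}$ and label $v(j)$ elsewhere.
\end{itemize}
Let $G$ be the clash graph of all spiders and all vertices of the graphs $H_\ell$. The spider above meets the common domain of $Q$ only in $z_Q$, so it is adjacent to every member of $Q$. Likewise it is adjacent to every member of $Q'$.

Put $N=5^dd^23^d\le2^{6d}$. There are at most $N$ sockets, at most $qN$ vertices in the graphs $H_\ell$, and at most $qN$ choices of $(v,x)$. Hence $|V(G)|\le qN+qN^3\le k2^{18d}$. Lemma~\ref{clash} gives $\chi_T(G)\le k$. Equality holds because the vertices of $H$ with domain $\{1\}$ form a clique of size $k$.

Now let $B_1,\dots,B_s$ be any path-decomposition of $G$. We must find a bag with chromatic number at least $\chi(H)$, so we may assume that no bag contains all of some $H_\ell$. For a socket $Q$, let $I(Q)$ be the non-empty interval of indices of the bags containing $Q$. For a leaf $\ell$ of $T_0$, let $\mu(\ell)$ be the minimum of $\max I(Q)$ over the sockets $Q$ in $H_\ell$. For every other node $x$ of $T_0$, let $\mu(x)$ be the median of the values of $\mu$ at its five children.

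\begin{clm}\label{sockets}
Below every node $x$ of $T_0$ there are sockets $Q^-(x)$ and $Q^+(x)$ such that $\max I(Q^-(x))\le\mu(x)\le\min I(Q^+(x))$.
\end{clm}

\begin{subproof}
Some leaf $\ell$ of $T_0$, equal to or below $x$, has $\mu(\ell)=\mu(x)$. Let $Q^-(x)$ attain the minimum that defines $\mu(\ell)$. Since $B_{\mu(\ell)}$ does not contain all of $H_\ell$, some socket $Q$ in $H_\ell$ has $\mu(\ell)\notin I(Q)$. As $\max I(Q)\ge\mu(\ell)$, the interval $I(Q)$ lies to the right of $\mu(\ell)$. Take $Q^+(x)=Q$.
\end{subproof}

Let $x_1$ be the root, and put $\mu_0=\mu(x_1)$. For $j=1,\dots,d$ in turn, name the five children of $x_j$ as $y_{j,1},y_{j,2},x_{j+1},y'_{j,1},y'_{j,2}$ in non-decreasing order of $\mu$. Then $\mu(x_j)=\mu_0$ for all $j$, and $\mu(y_{j,b})\le\mu_0\le\mu(y'_{j,b})$ for $b\in\{1,2\}$. For $v\in V(H)$ with $\max D(v)=j$ and $v(j)\in A_b$, define
\[
f(v)=S\bigl(v,x_j,Q^-(y_{j,b}),Q^+(y'_{j,b})\bigr).
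\]

\begin{clm}\label{hom}
The map $f$ is a homomorphism from $H$ to $G[B_{\mu_0}]$.
\end{clm}

\begin{subproof}
The spider $f(v)$ forms a clique with $Q^-(y_{j,b})$. So by Claim~\ref{sockets} it lies in a bag with index at most $\mu_0$. It also forms a clique with $Q^+(y'_{j,b})$, so it lies in a bag with index at least $\mu_0$. Hence $f(v)\in B_{\mu_0}$.

Let $v$ and $v'$ be adjacent in $H$. The common nodes of $f(v)$ and $f(v')$ on the path $x_1,\dots,x_d$ are the nodes $x_t$ with $t\in D(v)\cap D(v')$. There is at least one, and the labels differ at each of them. Off this path, $f(v)$ lies in the subtrees rooted at $y_{j,b}$ and $y'_{j,b}$, and these subtrees are disjoint for different pairs $(j,b)$. So $f(v)$ and $f(v')$ have further common nodes only if $v$ and $v'$ determine the same pair $(j,b)$. In that case the two spiders have the same legs, and $v(j)$ and $v'(j)$ are distinct elements of $A_b$. Since each $\pi_Q$ is injective on $A_b$, the labels differ at every node of the legs. Thus $f(v)$ and $f(v')$ are adjacent.
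\end{subproof}

By Claim~\ref{hom}, we have $\chi(B_{\mu_0})\ge\chi(H)$.
\end{proof}

Theorem~\ref{lower} now follows by choosing $d$.

\begin{replower}
There is an absolute constant $c>0$ such that, for all integers $k\ge 2$ and $n\ge4k$, some $n$-vertex graph $G$ satisfies $\chi_T(G)=k$ and $\chi_P(G)\ge k(\log\log(n/k)-c)$.
\end{replower}

\begin{proof}
Put $c=c_1+\log36$ and $d=\lfloor\log(n/k)/18\rfloor$. If $d=0$, then the claimed bound is negative, and we take $K_k$ together with $n-k$ isolated vertices. Otherwise $d\ge\log(n/k)/36$ and $k2^{18d}\le n$. Take the graph from Lemma~\ref{forcing}, and add isolated vertices to obtain an $n$-vertex graph $G$. Then $\chi_T(G)=k$, and Lemma~\ref{palettes} gives
\[
\chi_P(G)\ge k(\log d-c_1)\ge k\bigl(\log\log(n/k)-c\bigr).\qedhere
\]
\end{proof}

\end{document}
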